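\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ot}{\tilde O}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\title{Dark Halos and Solitons of Pure Geometry\\ in an Uncompactified Fifth Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Halevi proposed that dark matter (DM) lies in an uncompactified extra dimension (XD) which photons cannot enter. A bulk black hole is now known to provide such DM in a homogeneous universe. We construct exact inhomogeneous 5D solutions of this kind. They are static, need no spatial symmetry, cover any bounded region of a weak-field system, and are regular along the XD from our hypersurface down to a horizon. We prove that:

\noindent 1) The horizon appears in the 4D Einstein equations as dust. Its regularity forces this dust to obey the equilibrium equation of a Bose condensate. The boson mass is the graviton mass gap, and the enthalpy is the logarithm of the bulk potential.

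\noindent 2) The linear dilaton bulk carries transparent Schr\"odinger--Newton solitons, but no galactic halo within this class of solutions. Slightly changing its potential gives cored halos with flat rotation curves. Both objects exist with a visible mass fraction smaller than any given power of the weak-field parameter.
\end{abstract}

\noindent {\bf (I)} Kaluza-Klein (KK) models without compactification have advanced considerably since Halevi \cite{hal} suggested that the darkness of DM and the invisibility of the XD have a common cause. Two ingredients of that suggestion now have a standard form:

\noindent A) An infinite XD is compatible with 4D gravity, because a warp factor or a scalar gradient can bind the graviton \cite{rs,fmq1}.

\noindent B) Photons and baryons are confined to a hypersurface, the brane. This is the ``photonland'' of \cite{hal}.

We adopt both. The bulk consists of two mirror copies of the region $\phi\le0$, with action
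\begin{equation}
\frac1{2\kappa^2}\int d^5x\sqrt{-g}\;e^{\phi}\left[R+(\nabla\phi)^2+V(\phi)\right].
\end{equation}
In terms of the metric $e^{2\phi/3}g$ this is Einstein gravity with one ordinary scalar field. With $J=V_\phi/2$, the field equations are
\begin{equation}\label{fe}
E_{MN}\equiv R_{MN}-\nabla_M\nabla_N\phi+Jg_{MN}=0,\qquad
\Box\phi+(\nabla\phi)^2=V-3J .
\end{equation}
Three standard facts complete the model.

\noindent 1) A stiff brane potential holds the scalar at $\phi=0$, so the scalar junction condition only fixes a Lagrange multiplier \cite{dfgk}. Let $u=|\nabla\phi|$ and $n=\nabla\phi/u$. Let $K_{\mu\nu}$ be the extrinsic curvature along $n$ of a level surface of $\phi$, and put $\Theta=\tr K+u$. Israel's condition for tension $\sigma$ and brane matter $T_{\mu\nu}$ reads
\begin{equation}\label{isr}
\kappa^2\left(T^\mu{}_\nu-\sigma\delta^\mu_\nu\right)=2\left(K^\mu{}_\nu-\Theta\,\delta^\mu_\nu\right).
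\end{equation}
The Codazzi equation $E_{n\mu}=0$ states that $T_{\mu\nu}$ is exactly conserved.

\noindent 2) We write the potential through a function $W(\phi)$ and tune the tension as usual:
\begin{equation}\label{W}
V=(W+W_\phi)^2-4W_\phi^2,\qquad \kappa^2\sigma=2W(0).
\end{equation}
There is then a vacuum $dy^2+a(y)^2\eta_{\mu\nu}dx^\mu dx^\nu$, with $K^\mu{}_\nu=W_\phi\delta^\mu_\nu$ and $u=W-3W_\phi$.

\noindent 3) The choice $W=2m$, $V=4m^2$ is the linear dilaton. Its vacuum is flat space with $\phi=-2m|y|$, $y\in\mathbb R$. It has a massless 4D graviton and a continuum of gravitons above the mass gap $m$. Newton's law is modified below the distance $1/m$ \cite{fmq1}. In all the examples of (IV), $u$ stays bounded in the vacuum as $\phi\to-\infty$, so $y$ has infinite range there too.

\medskip
\noindent {\bf (II)} The missing mass is seen in galaxies, and there have been three main attempts to place it in such an XD.

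\noindent a) The argument of \cite{hal} is qualitative and gives no DM distribution. Its principal candidates, the KK solitons \cite{wes}, do not depend on the fifth coordinate and are generically naked singularities.

\noindent b) Rotation curves have been fitted by the projection of the bulk Weyl tensor on the brane \cite{mh,ger,wong}. The brane equations do not close, so one assumes a symmetry, a rotation curve or an equation of state. An embedding of the fitted metric is discussed in \cite{wong}. We know of no continuation of these halos to a regular bulk horizon.

\noindent c) The closest work is that of Fichet, Meg\'{\i}as and Quir\'os \cite{fmq1,fmq2,fmq3}. They showed that a planar black hole in the linear dilaton bulk enters the Friedmann equation as pressureless matter. They also treated general exponential potentials and gave a production mechanism. Their solutions are homogeneous, and \cite{fmq1} poses the construction of halos as an open problem. A recent effective theory \cite{eft} obtains spherical configurations by replacing the black hole with a point or sheet source.

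Two gaps remain:

\noindent 1) An exact inhomogeneous solution is needed which is regular {\bf through the whole depth of the XD} outside the horizon. A solution near the brane says little, since every analytic 4D metric can be embedded locally even in an empty 5D space \cite{rtz}.

\noindent 2) The law that distributes the DM must be {\bf derived} from the 5D equations.

We close both gaps for static weak fields on bounded regions. Several ideas are borrowed. Slowly varying black branes come from the fluid/gravity correspondence \cite{bhmr}, and the relation between a scalar potential and a homogeneous equation of state from \cite{gn}. The gradient term of our law has the form found in the ``soap film'' equation of black holes in many dimensions \cite{esstt}. Self-gravitating strings near the Hagedorn temperature are known to obey a Schr\"odinger--Newton equation \cite{hp}, and our soliton is a classical geometric counterpart of that solution. Building analytic spacetimes from horizon data goes back to \cite{mon}, and our weighted norm is of the type used in \cite{wal}.

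\medskip
\noindent {\bf (III)} Let $\lambda$ measure the Newtonian potential of the system, and let $\ell=1/(\ep m)$ be its size. Put
\begin{equation}\label{scal}
X=\ep m\,x,\qquad e^{\phi_0}=\lambda\ep^2,\qquad \lambda^p\le\ep^2\le\lambda ,
\end{equation}
where $p$ is any fixed number. We write $\Ot(f)$ for a quantity bounded by $C|\ln\lambda|^Cf$ as $\lambda\to0$.

Let $v(\xi)$ be holomorphic in $|{\rm Im}\,\xi|<1$, real on the real axis, with bounded derivative $\dot v$. It defines a bulk potential through (\ref{W}) and
\begin{equation}\label{om}
W=2m\,e^{\lambda\omega(\phi-\phi_0)},\qquad
\omega(\xi)=\frac12\int_0^\infty e^{-q}\,v(\xi-q)\,dq .
\end{equation}
Then $2(\omega+\dot\omega)=v$, and $V=4m^2[1+\lambda v(\phi-\phi_0)+\dots]$. The linear dilaton is $v=0$.

The free data are a function $P(X)$ and a symmetric tensor $b_{ij}(X)$. They are bounded and holomorphic on a bounded open set $\Omega\subset\mathbb C^3$, real at real points, and $|{\rm Im}\,P|\le1/8$. Any real-analytic data on a closed ball qualify. The data may depend on $\lambda$ if their bounds do not. With $\psi=e^{P/2}$ and $\Delta$ the flat Laplacian in $X$, define
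\begin{equation}\label{U}
U=\frac{\ep^2}{2\lambda}\,\frac{\Delta\psi}{\psi}-v(P).
\end{equation}

\noindent {\bf Theorem 1.} {\it Over any compact set of real points of $\Omega$, and for all small enough $\lambda$, equations (\ref{fe}) have an exact static analytic solution with the following properties.

\noindent a) It extends without singularity from the brane to a regular bifurcate Killing horizon. The horizon does not meet the brane, and on it $\phi=\phi_H\equiv\phi_0+P$.

\noindent b) In coordinates displaced from $X$ by $\Ot(\lambda)$, the brane metric is
\begin{equation}\label{bm}
-(1+2\lambda U)\,dt^2+(\delta_{ij}+\lambda b_{ij})\,dx^idx^j+\Ot(\lambda^2).
\end{equation}

\noindent c) Let $t^\mu$ be the unit static vector. The Einstein tensor of the brane and the matter tensor defined by (\ref{isr}) satisfy
\begin{equation}\label{ein}
G_{\mu\nu}=8\pi G\left[T_{\mu\nu}+\rho\,t_\mu t_\nu+\Ot(\lambda\rho)\right],\qquad
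8\pi G=\kappa^2m,\quad \rho=\frac{m^2e^{\phi_H}}{4\pi G}.
\end{equation}

\noindent d) Conversely, take any static analytic solution with a bifurcate horizon on which $\phi=\phi_0+P$ and the metric is $\delta_{ij}+O(\lambda)$, holomorphically on $\Omega$. Then it is one of these solutions.

\noindent The error bounds hold on compact subsets of $\Omega$, and so also for $X$-derivatives.}

\medskip
Equation (\ref{ein}) is Einstein's equation with an additional pressureless source.\footnote{For constant $P$ the density $\rho=2me^{\phi_H}/\kappa^2$ agrees with \cite{fmq1}, where $m=3\eta/2$. Our $G$ is the full coefficient of $T_{\mu\nu}$, including the response of the bulk. It is $3/2$ times the constant used there.} Light and slow bodies therefore detect the same dark mass. For $b_{ij}=-2U\delta_{ij}$ the brane matter is also dust to leading order, with some density $\rho_b$. It obeys the dominant energy condition wherever $\rho_b/\rho$ is bounded below by a positive constant. With $\Phi=\lambda U+{\rm const}$, the leading-order content of the theorem is
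\begin{equation}\label{law}
\boxed{\;\nabla^2\Phi=4\pi G(\rho+\rho_b),\qquad
\Phi+\ln V(\phi_H)-\frac{1}{2m^2}\frac{\nabla^2\sqrt\rho}{\sqrt\rho}={\rm const}.\;}
\end{equation}
These are the static Gross--Pitaevskii--Poisson equations of a condensate (e.g.\ \cite{cha}) with particle mass $m$ and enthalpy $\ln V$. Here they describe the shape of a classical horizon.

\medskip
\noindent {\bf Proof.} Set $m=1$. The difficulty is that the DM density is of order $\lambda\ep^2$, no larger than the error of the first-order metric. Steps 1--4 construct the solution and find it to first order. Steps 5 and 6 recover the density from an exact transport equation. We shrink $\Omega$ slightly, finitely many times, to bound derivatives by Cauchy's estimate. The symbol $\partial$ and subscripts on $P$ denote $X$-derivatives.

\medskip
\noindent 1) {\it Equations.} Use the distance $s$ from the horizon, with a prime for $\partial_s$:
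\[
g=-N^2dt^2+ds^2+\gamma_{ij}dx^idx^j .
\]
Let $D_i$ and $R_{ij}(\gamma)$ belong to $\gamma$, so that each spatial derivative carries a factor $\ep$. Define
\begin{gather*}
A=N'/N,\qquad k=\tfrac12\gamma^{-1}\gamma',\qquad Z=N\sqrt{\det\gamma}\,e^\phi,\qquad H=Z'/Z,\\
F=(D^2N+DN\cdot D\phi)/N,\qquad M_{ij}=R_{ij}(\gamma)-D_iD_jN/N-D_iD_j\phi,\\
{\cal C}=\gamma^{ij}M_{ij}-F-D^2\phi-|D\phi|^2-DN\cdot D\phi/N .
\end{gather*}
The $tt$ and $ij$ equations and the scalar equation are together equivalent to
\begin{equation}\label{ev}
A'+HA=J-F,\qquad k'+Hk=J+\gamma^{-1}M,\qquad H'+H^2=V+J+{\cal C}.
\end{equation}
The third is the sum of the first, the trace of the second, and the scalar equation.

Put $\zeta=P+2\ln\cosh s$, $A_0=2/\sinh2s$ and $H_0=2\coth2s$. Choose the horizon metric
\begin{gather}
\gamma^H_{ij}=\delta_{ij}+\lambda\left[b_{ij}+2\mu(P)\delta_{ij}\right]+\tfrac14\ep^2P_iP_j,\label{gH}\\
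\mu(P)=\omega(P)-2\int_0^\infty A_0\,[\dot\omega(\zeta)-\dot\omega(P)]\,ds .\nonumber
\end{gather}
We seek even functions $z,\nu,h_{ij}$ of $s$, vanishing at $s=0$, with
\begin{equation}\label{ans}
N=e^\nu\tanh s,\qquad \gamma=\gamma^H+h,\qquad
\phi=\phi_0+\zeta+z-\nu-\frac12\ln\frac{\det\gamma}{\det\gamma^H}.
\end{equation}
Then $A=A_0+\nu'$ and $H=H_0+z'$, and (\ref{ev}) becomes
\begin{align}
z''+2H_0z'&=Y_1\equiv V-4+J+{\cal C}-z'^2,\nonumber\\
\nu''+H_0\nu'+A_0z'&=Y_2\equiv J-F-z'\nu',\label{sys}\\
h''+H_0h'&=Y_3\equiv 2J\gamma+2M-z'h'+h'\gamma^{-1}h'.\nonumber
\end{align}
With $I_jf=(\sinh2s)^{-j}\int_0^s(\sinh2\tilde s)^jf\,d\tilde s$, the left sides are inverted by
\begin{equation}\label{inv}
z'=I_2Y_1,\qquad \nu'=I_1Y_2-A_0z,\qquad h'=I_1Y_3 .
\end{equation}
Inserting (\ref{inv}) in the right sides of (\ref{sys}) gives a fixed point problem $Y={\cal F}(Y)$.

\medskip
\noindent 2) {\it Existence.} Let $L=\ln^2\lambda$ and $d={\rm dist}(X,\partial\Omega)-|s|/L$. Consider holomorphic functions, even in $s$, on the domain $\{|{\rm Im}\,s|<1/4,\ d>0\}$. Those with finite norm $\|Y\|=\sup d^{3/2}|Y|$ form a Banach space.

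Cauchy's estimate gives $|\partial^jY|\le Cd^{-3/2-j}\|Y\|$. Along the segment from $0$ to $s$, $|\sinh2s|$ increases and $d$ decreases at the rate $1/L$. Also $sA_0$ is bounded. So each $f\in\{z,\nu,h\}$ obeys
\[
|f'|\le CLd^{-1/2}\|Y\|,\qquad |f|\le CL^2\|Y\|,\qquad
|\partial^jf|\le CL^2d^{1/2-j}\|Y\|\quad(j=1,2).
\]
For $\|Y\|\le\lambda^{1/2}$ it follows that $\gamma$ is close to the unit matrix, $|{\rm Im}(\phi-\phi_0)|\le3/4$ and $|\phi-\phi_0|\le CL$. The terms of ${\cal F}$ are then of three kinds:
\begin{itemize}
\item $V-4$, $J$ and $J\gamma$, which are $\Ot(\lambda)$ together with their derivatives in $f$;
\item $\ep^2$ times a bounded holomorphic function of $f$ and $X$, times $1$, $\partial f$, $(\partial f)^2$ or $\partial^2f$;
\item a bounded holomorphic function of $f$ and $X$, times $(f')^2$.
\end{itemize}
None grows faster than $d^{-3/2}$. Hence $\|{\cal F}(0)\|=\Ot(\lambda)$, and on a ball of radius $r\le\lambda^{1/2}$ the Lipschitz constant of ${\cal F}$ is $\Ot(\lambda+r)$. The contraction principle gives a fixed point with
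\begin{equation}\label{fp}
\|Y\|=\Ot(\lambda),\qquad \|Y-{\cal F}(0)\|=\Ot(\lambda^2).
\end{equation}
It is real for real data and depends holomorphically on the data. From now on $X$ lies in a compact subset of $\Omega$ and $|s|\le C|\ln\lambda|$. There $d$ is bounded below, so these are ordinary uniform bounds.

\medskip
\noindent 3) {\it Regularity, constraints and uniqueness.} The functions $N^2/s^2$, $\gamma$ and $\phi$ are even and analytic, and $N^2/s^2=1$ at $s=0$. The fields are therefore analytic in the Kruskal coordinates $s\sinh t$ and $s\cosh t$. Thus $s=0$ is a regular bifurcate horizon.

Only $e=E_{ss}$ and $e_i=E_{si}$ remain to be checked. Given the scalar equation, the Bianchi identity reads
$e^{-\phi}\nabla^M(e^\phi E_{MN})=\frac12\nabla_NE^M{}_M$. Its components are
\[
\tfrac12e'+He=-\ep Z^{-1}\partial_i(Z\gamma^{ij}e_j),\qquad e_i'+He_i=\tfrac12\ep\,\partial_ie .
\]
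Here $H=1/s+O(s)$. Suppose $e$ and $e_i$ are $O(s^j)$ for some $j\ge0$. The terms of order $s^{j-1}$ show that their $s^j$ coefficients, multiplied by $j/2+1$ and $j+1$ respectively, vanish. By induction and analyticity $e=e_i=0$. So (\ref{fe}) holds exactly.

Any solution as in d) has constant surface gravity and is even in $s$. After rescaling $t$ it has the form (\ref{ans}), and (\ref{gH}) defines its $b_{ij}$. Equations (\ref{sys}) fix the $s^j$ coefficients of $z,\nu,h$ recursively, since they appear with the nonzero factors $j(j+1)$, $j^2$, $j^2$. This proves d).

\medskip
\noindent 4) {\it First order.} By (\ref{fp}), up to $\Ot(\lambda^2)$,
\[
Y_1=\lambda[4v(\zeta)+2\dot v(\zeta)]-4\ep^2\frac{\Delta\psi}\psi,\qquad
Y_2=2\lambda\dot v(\zeta),\qquad
Y_3=4\lambda\dot v(\zeta)\delta_{ij}-2\ep^2P_{ij}.
\]
Differentiation verifies that $I_1[1]=\frac12\tanh s$ and
$I_1[\dot v(\zeta)]=\dot\omega(\zeta)\coth s-A_0\,\dot\omega(P)$. For ${\rm Re}\,s\ge1$, let $\simeq$ denote equality up to $\Ot(\lambda|e^{-2s}|+\lambda^2)$. Then (\ref{inv}) gives
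\begin{gather}
z'\simeq\lambda v(\zeta)-\ep^2\frac{\Delta\psi}\psi,\qquad
\nu'\simeq2\lambda\dot\omega(\zeta),\qquad
h_{ij}'\simeq4\lambda\dot\omega(\zeta)\delta_{ij}-\ep^2P_{ij},\label{der}\\
h_{ij}\simeq2\lambda[\omega(\zeta)-\mu(P)]\delta_{ij}-\tfrac12\ep^2(\zeta-P)P_{ij}.\label{h}
\end{gather}
To check the formula for $z'$, apply $\partial_s+2H_0$ to its right side. The result differs from $Y_1$ by $\Ot(\lambda)$ multiples of $\tanh s-1$ and $\coth2s-1$, which $I_2$ maps into the allowed error. For (\ref{h}) use $\coth s=\tanh s+A_0$.

To find $N$ itself, put $B=H-A=\phi'+\tr k$. The equation $E_{ss}=0$ is $H'+A^2+\tr k^2=J$. Combining it with the first of (\ref{ev}) gives the exact relation
\[
(B/N)'=(F-\tr k^2)/N .
\]
The numerator on the right is $\Ot(\lambda^2)$, holomorphic, and zero at $s=0$. Hence $B/N=B'(0)+\Ot(\lambda^2)$. Now $B=2\tanh s+z'-\nu'$. At $s=0$, (\ref{sys}) gives $3z''=Y_1$ and $2\nu''+z''=Y_2$. Therefore
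\begin{gather*}
B'(0)=2+\tfrac12(Y_1-Y_2)\big|_{s=0}=2\Big[1+\lambda v(P)-\ep^2\frac{\Delta\psi}\psi\Big]+\Ot(\lambda^2),\\
B\simeq2\tanh s+2\lambda\omega(\zeta)-\ep^2\frac{\Delta\psi}\psi .
\end{gather*}
Dividing, we obtain
\begin{equation}\label{N}
\ln N\simeq\ln\tanh s+\lambda\omega(\zeta)+\lambda U .
\end{equation}
This is where regularity at the horizon imposes (\ref{U}).

Finally, $u\simeq B-\tr k+\frac14\ep^2|\partial P|^2$. Since $\Delta\psi/\psi=\frac12\Delta P+\frac14|\partial P|^2$, the gradient terms cancel:
\begin{equation}\label{u}
u\simeq2\tanh s+2\lambda\omega(\zeta)-6\lambda\dot\omega(\zeta).
\end{equation}

\medskip
\noindent 5) {\it Level surfaces.} Consider the surfaces $\phi=\phi_0+\xi$ for $\xi_1\le\xi\le\xi_b$. Here $\xi_1$ is a large constant, and $\xi_b=-\ln(\lambda\ep^2)=O(|\ln\lambda|)$ labels the brane. By (\ref{ans}) and Rouch\'e's theorem, each is a holomorphic graph
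\[
s=S(\xi,X)={\rm arccosh}\;e^{(\xi-P)/2}+\Ot(\lambda).
\]
On the real slice $\phi'>0$ throughout this range. The graph $\xi=\xi_b$ lies in the domain of step 2, which proves a).

Put $\tau=(1-e^{P-\xi})^{1/2}$. On the graph, $\zeta=\xi+\Ot(\lambda)$ and $\tanh S\simeq\tau$. By (\ref{gH}), (\ref{h}) and (\ref{N}), its induced metric has
\begin{align*}
\ln N&\simeq\ln\tau+\lambda\omega(\xi)+\lambda U,\\
\gamma_{ij}+\ep^2\partial_iS\,\partial_jS&\simeq[1+2\lambda\omega(\xi)]\delta_{ij}+\lambda b_{ij}+\tfrac14\ep^2\partial_i\partial_j(\xi-P)^2 .
\end{align*}
The $\omega$ terms and the last term are removed by a constant rescaling of $t$ and by
\[
X\to[1+\lambda\omega(\xi)]X+\tfrac18\ep^2\partial(\xi-P)^2 .
\]
At $\xi=\xi_b$, where $\tau=1+O(\lambda^2)$, this proves b).

Let ${\sf R}^\mu{}_\nu$ and ${\sf D}$ be the Ricci tensor and connection of a level surface. Let $\lambda\ep^2{\cal R}^\mu{}_\nu(X)$ be the linearized Ricci tensor of (\ref{bm}). All our remainders are holomorphic, so two $x$-derivatives gain a factor $\ep^2$. The last formulas and (\ref{u}) therefore give
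\begin{equation}\label{ric}
\begin{split}
{\sf R}^\mu{}_\nu&=\lambda\ep^2{\cal R}^\mu{}_\nu+\Ot(\ep^2e^{-\xi}+\ep^2\lambda^2),\\
u\,{\sf D}^\mu{\sf D}_\nu u^{-1}&=\Ot(\ep^2e^{-\xi}+\ep^2\lambda^2).
\end{split}
\end{equation}
The graphs have slope $O(\ep)$ and second $x$-derivatives $O(\ep^2)$. So $K^t{}_t=(1-\tau^2)/\tau+\Ot(\lambda)$ and $K^i{}_j=\Ot(\lambda)$. Together with $u=2\tau+\Ot(\lambda)$, this yields
\begin{equation}\label{Th}
\Theta/u=1+\partial_\xi\ln\tau+\Ot(\lambda).
\end{equation}

\medskip
\noindent 6) {\it The source on the brane.} On the level surfaces, (\ref{fe}) implies exactly
\[
{\cal L}_nK^\mu{}_\nu+\Theta K^\mu{}_\nu=J\delta^\mu_\nu+{\sf R}^\mu{}_\nu-u\,{\sf D}^\mu{\sf D}_\nu u^{-1},\qquad
\Theta^2-\tr K^2=V+\tr{\sf R}.
\]
Subtract the vacuum values, writing $\Pi^\mu{}_\nu=K^\mu{}_\nu-W_\phi\delta^\mu_\nu$ and $\theta=\Theta-W-W_\phi$. By (\ref{W}) these equations and the junction condition become, still exactly,
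\begin{gather}
{\cal L}_n\Pi+\Theta\Pi+\left[(\theta-\tr\Pi)W_{\phi\phi}+\theta W_\phi\right]{\bf 1}={\sf R}-u\,{\sf D}{\sf D}u^{-1},\label{Pi}\\
(\Theta+W+W_\phi)\,\theta=\tr{\sf R}+2W_\phi\tr\Pi+\tr\Pi^2,\label{th}\\
\kappa^2T=2(\Pi-\theta{\bf 1})\quad\hbox{at }\xi=\xi_b.\label{T}
\end{gather}
By step 5, $\Pi$ is bounded and $\Theta+W+W_\phi$ is close to 4. So (\ref{th}) gives $\theta=O(|{\sf R}|+|\Pi|)$. Also $W_\phi$ and $W_{\phi\phi}$ are $\Ot(\lambda)$.

In the coordinates $(\xi,X)$ we have $n=u(\partial_\xi+\beta^i\partial_i)$, with $\beta^i=\ep^2\gamma^{ij}\partial_j\phi/u^2$. Both $\beta$ and $\partial\beta$ are $O(\ep^2)$. Along an integral curve of $n$, $X$ thus moves by only $\Ot(\ep^2)$, and ${\cal L}_n\Pi=u\,d\Pi/d\xi+O(\ep^2|\Pi|)$. For $Q=e^\xi\tau\Pi$, equations (\ref{ric})--(\ref{Pi}) give
\[
\frac{dQ}{d\xi}=\tfrac12\lambda\ep^2e^\xi\,{\cal R}+\Ot\!\left(\lambda|Q|+\ep^2+\lambda^2\ep^2e^\xi\right).
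\]
The initial value, from step 5, is $Q^\mu{}_\nu(\xi_1)=-e^Pt^\mu t_\nu+\Ot(\lambda)$. The interval has length $O(|\ln\lambda|)$, and $\lambda\ep^2e^{\xi_b}=1$. Gronwall's inequality shows that $Q$ is bounded. Integration then gives, on the brane,
\[
\Pi^\mu{}_\nu=\lambda\ep^2\left[\tfrac12{\cal R}^\mu{}_\nu-e^Pt^\mu t_\nu+\Ot(\lambda)\right].
\]
By (\ref{th}), $\theta=\lambda\ep^2[\frac14\tr{\cal R}+\Ot(\lambda)]$ there. Substituting in (\ref{T}),
\[
\kappa^2T^\mu{}_\nu=G^\mu{}_\nu-2e^{\phi_H}t^\mu t_\nu+\Ot(\lambda^2\ep^2).
\]
Restoring $m$ gives c). \hfill$\Box$

\medskip
\noindent {\bf (IV)} The law (\ref{law}) has two familiar spherical solutions with $\rho_b=0$.

\noindent A) {\bf The soliton.} Take $v=0$ and $\ep^2=\lambda$. Then $\Delta\psi=2U\psi$ and $\Delta U=\psi^2$. This is the Schr\"odinger--Newton system. For each mass it has a positive spherical ground state, unique up to translation \cite{lieb}.

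\noindent B) {\bf The halo.} Take $v(\xi)=\xi$ and $\ep^2\le\lambda^2$. Then $V\propto e^{\lambda\phi}$, which is one of the exponential potentials of \cite{fmq2}. To leading order $U=-P$ and $\Delta P=-e^P$. The regular spherical solution is the isothermal sphere. It has a core, and $e^P\sim2/|X|^2$ at large radius \cite{chandra}.

Theorem 1 realizes both, but leaves a residual brane stress of relative size $\Ot(\lambda)$ and unknown sign. The next result shows that the objects do not depend on it.

\medskip
\noindent {\bf Theorem 2.} {\it In case A or B, fix a radius $R$ and an integer $j\ge1$. For small $\lambda$ there is an exact spherical solution as in Theorem 1 over $|X|\le R$ whose data differ from those of the soliton or halo by $\Ot(\lambda)$, and whose brane matter is
\[
T_{\mu\nu}=\lambda^j\rho_0\left[t_\mu t_\nu+O(\lambda)\right],\qquad \rho_0=\frac{m^2e^{\phi_0}}{4\pi G}.
\]
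In particular, the brane matter obeys the dominant energy condition and makes up a fraction $O(\lambda^j)$ of the mass.}

\medskip
\noindent {\bf Proof.} Set $m=1$ and $b_{ij}=-2\Psi\delta_{ij}$. Let $P$ and $\Psi$ be even holomorphic functions of $r=\sqrt{X\cdot X}$ on a thin convex neighbourhood of $[-R,R]$. Start from the solution A or B with $\Psi=U$, on a neighbourhood where $|{\rm Im}\,P|\le1/16$. By Theorem 1,
\[
{\cal T}(P,\Psi)\equiv\frac{(-T^t{}_t,\;T^r{}_r)}{\rho_0}
=\Big(\Delta\Psi-e^P,\ \frac{(U-\Psi)_r}{r}\Big)+{\cal S}(P,\Psi),\qquad {\cal S}=\Ot(\lambda).
\]
Here $U=\frac14\Delta P+\frac18P_r^2$ in case A. In case B we set $U=-P$ and include the gradient term in ${\cal S}$. The estimates in the proof of Theorem 1 hold for complex data as well, and ${\cal S}$ is holomorphic in the data. By Cauchy's estimate its Lipschitz constant is $\Ot(\lambda)$, from the supremum norm on one neighbourhood to that on any smaller one.

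The linearization $\Lambda$ of the explicit term at the starting solution has a right inverse that is bounded in the same sense. To solve $\Lambda(\delta P,\delta\Psi)=(f_1,f_2)$, put $\delta\Psi=\delta U-\int_0^rrf_2\,dr$. There remains
\[
\Delta\,\delta U-e^P\delta P=f_1+3f_2+r(f_2)_r ,
\]
with $\Delta\,\delta P+P_r\,\delta P_r=4\,\delta U$ in case A and $\delta P=-\delta U$ in case B. Impose zero values at $r=0$ and use $f_r=r^{-2}\int_0^rr^2\Delta f\,dr$. This gives a linear Volterra system with bounded kernels. Its iteration converges to an even holomorphic solution.

Now correct the data repeatedly by $-\Lambda^{-1}[{\cal T}-(\lambda^j,0)]$, shrinking the neighbourhood each time. The data stay real on the real axis and within $\Ot(\lambda)$ of their starting values. The error is initially $\Ot(\lambda)$. Each step multiplies it by $\Ot(\lambda)$, because this bounds the Lipschitz constants of both ${\cal S}$ and the nonlinear part of the explicit term. After $j+1$ steps, ${\cal T}=(\lambda^j,0)+O(\lambda^{j+1})$.

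The tangential pressure follows from exact conservation. With $\bar r=r[1+\Ot(\lambda)]$ the scaled areal radius,
\[
T^\vartheta{}_\vartheta=T^r{}_r+\frac{\bar r}{2\bar r_r}\left[(T^r{}_r)_r+(T^r{}_r-T^t{}_t)(\ln N)_r\right].
\]
This is $O(\lambda^{j+1}\rho_0)$, since $(\ln N)_r=O(\lambda)$ on the brane. \hfill$\Box$

\medskip
Four consequences follow.

\noindent 1) {\it The solitons measure the XD.} The known half-mass radius of the ground state \cite{hotw} gives
\[
r_{1/2}\approx\frac{3.93}{GMm^2}.
\]
The $m$ in this formula also sets the range of the deviation from Newton's law, so two independent measurements must agree. For $1/m=10\,\mu$m, a soliton of $10^{20}$\,g has $r_{1/2}\approx5$\,m. Its horizon lies entirely off the brane, so light crosses it without absorption.

\noindent 2) {\it The exact linear dilaton has no galactic halo in the class of Theorem 1.} Note that
\[
\ep^2/\lambda=(4\pi G\rho_0\,m^2\ell^4)^{-1}.
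\]
If $v=0$ and this ratio tends to zero with $\lambda$, then $\Delta U\to0$ by (\ref{U}). The trace-reversed $tt$ component of (\ref{ein}) then requires $-T^t{}_t+T^i{}_i=-\rho\,[1+o(1)]$, for any $b_{ij}$. The brane matter would violate the strong energy condition. With ordinary matter, a static profile in this class must therefore vary on a scale $\ell\lesssim(4\pi G\rho_0m^2)^{-1/4}$. At galactic densities and for $1/m=10\,\mu$m this is of order $10^{11}$\,cm.

\noindent 3) {\it A small change of the potential gives flat rotation curves.} In case B the circular velocity satisfies $v_c^2=-\lambda rP_r+\Ot(\lambda^2)$, and $-rP_r\to2$ outside the core. A speed of 200\,km/s corresponds to $\lambda\approx2\times10^{-7}$.

\noindent 4) {\it Every cored, decreasing spherical profile is approximated by some bulk.} Let smooth positive spherical densities $\rho/\rho_0$ and $\rho_b/\rho_0$ be given on a closed ball in $X$, with $d\rho/d(r^2)<0$. Then there are a function $v$ and exact solutions that match both densities and the rotation curve to any chosen accuracy, with brane matter obeying the dominant energy condition.

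To prove this, first approximate both densities in $C^1$ by polynomials in $r^2$. Put $P=\ln(\rho/\rho_0)$, and let $U_*$ be a regular spherical solution of $\Delta U_*=(\rho+\rho_b)/\rho_0$. It is a smooth function of $r^2$, and hence of $\tanh P$. By Weierstrass' theorem, $-U_*$ is approximated in $C^2$ by a polynomial in $\tanh P$. This polynomial is an admissible $v$. Apply Theorem 1 with $\ep^2\le\lambda^2$ and $b_{ij}=-2U\delta_{ij}$. Then $U$ is $C^2$-close to $U_*$, and the claim follows from (\ref{bm}) and (\ref{ein}).

\medskip
\noindent {\bf (V)} The main proposal of \cite{hal} thus has a quantitative realization. A structure in the XD, with which photons make no contact, produces rotation curves and lensing as pressureless 4D matter would. The homogeneous solutions of \cite{fmq1,fmq2,fmq3} extend to arbitrary slowly varying analytic density profiles. Regularity of the horizon supplies the closing equation that had to be assumed in \cite{mh,ger,wong}.

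The result has the following limits.

\noindent a) The solutions are complete in depth, from the brane to the horizon. Laterally they cover an arbitrary but finite number of core radii. We have not constructed a solution out to spatial infinity.

\noindent b) The bulk equations and the junction condition hold exactly, but the brane stress is prescribed only to the stated accuracy. The theorems are asymptotic in $\lambda$ and we have not estimated their constants. The numbers in (IV) are leading-order values.

\noindent c) Photon confinement is assumed. We do not treat dynamical stability or formation, including the early XD-collapse suggested in \cite{hal}.

\noindent d) The potential in consequence 4 is chosen for one galaxy at a time, whereas a given bulk has a single $V$.

The last point provides a test. For equilibrium halos of the kind constructed here, (\ref{law}) predicts that $\Phi$ plotted against $\ln\rho$ follows one curve in every galaxy, up to an additive constant. If such a curve is observed, it determines the bulk potential over the sampled range. If it is not, these halos are excluded.

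\end{document}
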